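\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\def\ord{{\rm ord}\,}
\def\ac{{\rm ac}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\fm{{\mathfrak m}}
\def\one{{\bf 1}}

\begin{document}

\title[Local uniformization and zeta functions]{Local uniformization and the rationality of local zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
This paper is about two generating series whose rationality is usually deduced from a global resolution of singularities. We show that, in every dimension and every characteristic, it already follows from local uniformization, that is, from resolution along one valuation at a time.

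Let $K$ be a non-archimedean local field, with valuation ring $\cO$, uniformizer $\pi$ and residue field $\FF_q$ of characteristic $p$. The first series is Igusa's local zeta function
\[
Z_f(s,\chi):=\int_{\cO^n}\chi\bigl(f\pi^{-\ord f}\bigr)\,|f|^s\,|dx|,
\]
where $f\in\cO[x_1,\ldots,x_n]$ is nonzero and $\chi$ is a continuous character of $\cO^\times$. In characteristic zero Igusa \cite{Ig} proved, by means of Hironaka's theorem, that it is a rational function of $q^{-s}$. Denef \cite{De} gave a second proof by cell decomposition. The case $K=\FF_q((t))$ is a long-standing problem; see \cite{Ng} for a recent statement and \cite{ZG} for a class of polynomials where the answer is known.

For the second series, set $K_d=K(\pi^{1/d})$. If $X$ is a smooth proper irreducible $K$-variety with a nonzero regular form $\omega$ of top degree, put
\[
S_{X,\omega}(T):=\sum_{d\geq1,\ p\nmid d}\Bigl(\int_{X(K_d)}|\omega|\Bigr)T^d,
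\]
each integral being normalized with respect to $K_d$. This is the point-counting version of the volume Poincar\'e series of Nicaise and Sebag \cite{NS}; see also \cite{HN}. Its rationality is classically obtained from a regular model of $X$ with normal crossings. For this series resolution is an obstacle even when $K$ is a $p$-adic field.

\subsection{Local uniformization and patching}\label{lu}
Let $B$ be $K$ or $\cO$, and let $F$ be a finitely generated extension of $K$. Call a valuation ring $V\supset B$ of $F$ {\em uniformizable over $B$} if, for every finite set $G\subset F^\times$, there is a regular local ring $A$ such that
\begin{enumerate}
\item[(a)] $A$ is essentially of finite type over $B$, has fraction field $F$, and is dominated by $V$;
\item[(b)] for some regular system of parameters of $A$, each element of $G$ is a unit of $A$ times a Laurent monomial.
\end{enumerate}
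We do not ask that $A$ be reached by blowing up regular centres.

By compactness, local uniformization gives finitely many charts which cover the domain of integration and on which the integrand is monomial. But these charts lie on different birational models, and they overlap. The overlaps are defined by new functions, which are not monomial, and uniformizing those creates further overlaps. Zariski's method for patching local uniformizations into one model works only up to dimension three \cite{Za,Pi}. We shall not patch the models at all. Instead we move the measure away from the places where the process fails to stop.

\subsection{An example: moving mass along a disc}
Take $K=\FF_q((t))$ and $P=y^p-x$. At a point where $P\neq0$, let $r$ be the least integer with $pr>\ord P$. Then
\[
P(x,y+t^r\sigma)=P(x,y)+t^{pr}\sigma^p,\qquad\sigma\in\cO.
\]
So $\ord P$ is constant on the disc $y+t^r\cO$, while one of the first $p+1$ digits of $P$ varies. Given $b\in K$, the congruence $P\equiv b \bmod t^{pr+1}$ holds on at most one of the $q$ maximal subdiscs. If an integrand is constant on the disc, we may delete that subdisc and multiply the integrand by $q/(q-1)$ on the others. The integral is unchanged, and $P$ now stays away from $b$. Note that the root $x^{1/p}$ need not lie in $K$.

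Each round of uniformization will supply one function $P$ of this kind. By moving mass we keep it from satisfying, even approximately, a prescribed algebraic relation with the functions from the earlier rounds. Since $n+1$ functions of $n$ variables do satisfy a relation, no mass is left after $n+1$ rounds.

\subsection{Rationality}
Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a non-archimedean local field.
\begin{enumerate}
\item[(1)] Suppose that every valuation ring of $K(x_1,\ldots,x_n)$ which contains $K$ and has residue field $K$ is uniformizable over $K$. Then, for every nonzero $f\in\cO[x_1,\ldots,x_n]$ and every $\chi$, the function $Z_f(s,\chi)$ is rational in $q^{-s}$. Its poles have order at most $n$ and negative rational real parts.
\item[(2)] Suppose that every valuation ring of $K(X)$ which dominates $\cO$ and has residue field $\FF_q$ is uniformizable over $\cO$. Then $S_{X,\omega}(T)$ is rational, with a denominator which is a product of factors $1-q^{-a}T^b$, where $a\in\ZZ$ and $b\geq1$.
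\end{enumerate}
\end{theorem}

\subsection{Relation with earlier work}
We do not prove local uniformization. Theorem \ref{main} therefore falls short of an unconditional solution of either rationality problem. What it settles is the passage from local to global: neither series requires a global resolution. In the low dimensions treated by Cossart and Piltant \cite{CP}, global resolution is available too, so no new case arises there.

The closest precedent concerns the existential theory of $\FF_q((t))$ with the parameter $t$. Denef and Schoutens \cite{DS} deduced its decidability from resolution, and Anscombe, Dittmann and Fehm \cite{ADF} showed that a consequence of local uniformization is enough. There one looks for a single point, so overlaps cause no difficulty. Discs whose radius is the distance to the nearest root of a polynomial are familiar from cell decomposition \cite{De}, but we shall not need centres for them.

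Perry and Schreieder \cite{PS} have recently sketched a proof of resolution over perfect fields whose characteristic is large compared with the dimension. They also report an anonymous Lean project containing a proof in every positive characteristic. Other announcements are \cite{Hu,Ti}. We use none of these. A global embedded resolution over $\FF_q((t))$ would give the conclusion of (1) by Igusa's original argument. For $p$-adic $K$, part (2) concerns schemes of mixed characteristic, which are not covered by resolution over fields.

\bigskip

{\bf Notations and terminology.} We write $\NN=\{0,1,2,\ldots\}$. The valuation ring of $K_d$ is $\cO_d$, and $\varpi$ is its uniformizer with $\varpi^d=\pi$. On $K_d$ we take $\ord\varpi=1$ and $|x|=q^{-\ord x}$, and we give $\cO_d$ volume $1$. The {\em Gauss valuation} of a polynomial is the least order of a coefficient. A {\em Presburger} set or function is one definable in $(\ZZ,+,<)$; we also allow variables ranging over finite sets.

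\section{Simple functions and their integrals}

\subsection{}
We treat both parts of Theorem \ref{main} together. Let $X$ be a smooth irreducible $K$-variety of dimension $n\geq1$, with function field $F$ and a nonzero rational $n$-form $\omega$. (For $n=0$ the coefficients of $S_{X,\omega}$ are a periodic sequence times a geometric progression.) We distinguish two cases, each with a set $\cD$ of degrees and a hypothesis (LU).
\begin{enumerate}
\item[(I)] $\cD=\{1\}$. Here (LU) says that every valuation ring of $F$ containing $K$, with residue field $K$, is uniformizable over $K$.
\item[(II)] $\cD=\{d\geq1:p\nmid d\}$. Here (LU) says that every valuation ring of $F$ dominating $\cO$, with residue field $\FF_q$, is uniformizable over $\cO$.
\end{enumerate}
Let $\cX$ be the disjoint union of the sets $X(K_d)$, $d\in\cD$. A subset of $\cX$ is {\em null} if it has measure zero for each $d$. The points of a proper closed subvariety form a null set. Functions on $\cX$ are considered up to null sets.

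\subsection{Digits}
Each $x\in K_d^\times$ is uniquely of the form $\varpi^{\ord x}\sum_{i\geq0}[x_i]\varpi^i$, with Teichm\"uller representatives $[x_i]$ of elements $x_i\in\FF_q$. Put $\ac_\ell(x)=(x_0,\ldots,x_{\ell-1})$. For $d\geq\ell$ the digits identify $\cO_d/\varpi^\ell$ with $\FF_q[\varpi]/\varpi^\ell$. Thus, apart from finitely many $d$, arithmetic modulo $\varpi^\ell$ is independent of $d$, and so is $\ac_\ell(c)$ for a fixed $c\in K^\times$.

From now on every finite set denoted by $G$ is a subset of $F^\times$ containing $\pi$. Note that $\ord\pi=d$.

\begin{definition}
A map from $\cX$ to a finite set is {\em $G$-simple of precision $\ell$} if each of its fibres is given by a Presburger condition on the $\ord g$ and $\ac_\ell(g)$, for $g\in G$. It is {\em $G$-simple} if this holds for some $\ell$.
\end{definition}

\begin{remark}\label{closure}
Let $m$ be a Laurent monomial in the elements of $G$, with coefficient in $K^\times$. Let $\rho$ be a Presburger function of the $\ord g$. On the set where $\varpi^\rho m$ is integral, its class modulo $\varpi^\ell$, written in digits, is $G$-simple. The same is then true for sums and products of such expressions.
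\end{remark}

\subsection{Cancellation}\label{cancel}
For a nonzero polynomial $\Phi=\sum\Phi_\alpha Y^\alpha$ in $K[Y_1,\ldots,Y_j]$ and $y\in(K_d^\times)^j$, set
\[
\nu_y(\Phi):=\min_\alpha\ord(\Phi_\alpha y^\alpha),\qquad
\delta_\Phi(y):=\ord\Phi(y)-\nu_y(\Phi)\in\NN\cup\{\infty\}.
\]
By Gauss's lemma, $\delta_{\Phi\Psi}=\delta_\Phi+\delta_\Psi$. If $x_1,\ldots,x_j\in G$ and $M\in\NN$, the condition $\delta_\Phi(x_1,\ldots,x_j)\leq M$ is $G$-simple, by Remark \ref{closure}.

\subsection{The integrals}
Fix $f_0=\pi$ and $f_1,\ldots,f_k\in F^\times$, and assume that all sets $G$ contain them. A bounded measurable function $\varphi:\cX\to\QQ$ is {\em admissible} if the set $\{\varphi\neq0\}$ has finite $|\omega|$-volume for each $d$, and all $\ord f_i$ are nonnegative on it. For such $\varphi$ we define the formal power series
\[
I(\varphi):=\sum_{d\in\cD}\int_{X(K_d)}\varphi\,\prod_{i=0}^kT_i^{\ord f_i}\,|\omega|.
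\]
Let $\cR$ be the $\QQ$-span of the series
\[
T^e\prod_{i=1}^m(1-q^{-a_i}T^{b_i})^{-1},\qquad e\in\NN^{k+1},\quad b_i\in\NN^{k+1}\setminus\{0\},\quad a_i\in\ZZ.
\]
In case (I) we require in addition that $m\leq n$, that $a_i>0$, and that $T^{b_i}$ does not involve $T_0$. We shall prove:

\begin{theorem}\label{general}
Assume {\rm (LU)}. Then $I(\varphi)\in\cR$ for every $G$ and every admissible $G$-simple function $\varphi$.
\end{theorem}

\section{Charts}

\subsection{}\label{action}
Consider a ring
\[
\Lambda=\cO[[Z_0,\ldots,Z_n]]/(\pi-cZ^N),\qquad c\in\cO^\times,\quad N\in\NN^{n+1},\quad p\nmid N_0.
\]
It is a regular local ring, and the classes $z_0,\ldots,z_n$ of the $Z_i$ are regular parameters. Elements of $\Lambda[1/\pi]$ are functions on
\[
\Lambda_d:=\{z\in(\varpi\cO_d\setminus\{0\})^{n+1}:cz^N=\pi\}.
\]
As $p\nmid N_0$, the functions $z_1,\ldots,z_n$ are local analytic coordinates on $\Lambda_d$. We use the measure $\mu=|dz_1\cdots dz_n/z_1\cdots z_n|$. The group $(1+\varpi\cO_d)^n$ acts on $\Lambda_d$, preserving $\mu$, by
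\[
u\cdot z:=\Bigl(z_0\prod_{i=1}^nu_i^{-N_i/N_0},\ u_1z_1,\ \ldots,\ u_nz_n\Bigr).
\]

\begin{definition}
A {\em chart} consists of such a ring $\Lambda$, a finitely generated $K$-algebra $R$ with fraction field $F$, and an embedding of $K$-algebras $R\subset\Lambda[1/\pi]$, with the following properties.
\begin{enumerate}
\item[(1)] The elements $z_1,\ldots,z_n$ lie in $R$ and form a separating transcendence basis of $F/K$.
\item[(2)] Up to null sets, evaluation identifies $\coprod_{d\in\cD}\Lambda_d$ with a set $\Omega\subset\cX$ defined by finitely many inequalities $\ord h\geq c_h$, with $h\in F^\times$ and $c_h\in\ZZ$.
\end{enumerate}
We refer to the chart as $\Omega$. It is {\em adapted to $G$} if every $g\in G$ is a unit of $\Lambda$ times a Laurent monomial in $z_0,\ldots,z_n$.
\end{definition}

\begin{remark}\label{divide}
On a chart we have $|\omega|=|J|\mu$ for some $J\in F^\times$, which we do not assume to be monomial. Every nonzero $h\in R$ divides, in $R$, a nonzero polynomial in $z_1,\ldots,z_n$: take the constant term of an equation of least degree for $h$ over $K[z_1,\ldots,z_n]$. In particular the zeros of $h$ are null in $\Lambda_d$.
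\end{remark}

The hypothesis (LU) enters only through the next statement, a form of Zariski's compactness argument.

\begin{proposition}\label{cover}
Assume {\rm (LU)}. For every $G$, finitely many charts adapted to $G$ cover $\cX$ up to a null set.
\end{proposition}

\begin{proof}
If not, there is an ultrafilter $\cU$ on $\cX$ containing the complement of every adapted chart and of every proper closed subvariety. We shall construct an adapted chart belonging to $\cU$.

Case (I). Every $h\in F$ has a limit along $\cU$ in the compact space ${\mathbb P}^1(K)$. Those with finite limit form a valuation ring $V\supset K$ with residue field $K$. Take $A$ and parameters $z_1,\ldots,z_n$ as in \ref{lu}. Write $A=R_\fm$, where $R=K[H]$ for a finite set $H\subset\fm\setminus\{0\}$ containing the $z_i$. The point $\xi$ defined by $\fm$ is rational and regular, hence smooth, and $z$ is \'etale at $\xi$.

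By the inverse function theorem, $z$ is injective on
\[
U=\{a\in({\rm Spec}\,R)(K):\ord h(a)\geq c_0\text{ for all }h\in H\}
\]
for some $c_0$, and the elements of $A$ have convergent expansions in $z$. Keep $H$ fixed, and replace the coordinates $z_i$ by $\pi^{-e}z_i$ with $e$ large. Then each $h\in H$ has its expansion in $\pi^{c_0}\cO[[z]]$. Moreover, each of the units $\varepsilon$ occurring in \ref{lu}(b) has its expansion in $\varepsilon(\xi)\cO[[z]]^\times$.

Take $\Lambda=\cO[[z_1,\ldots,z_n]]$ and $z_0=\pi$. Evaluation maps $(\pi\cO)^n$ bijectively onto $\Omega=U\cap\{\ord z_i\geq1\text{ for all }i\}$, so $\Omega$ is an adapted chart. The functions defining $\Omega$ tend to $0$ along $\cU$, hence $\Omega\in\cU$.

Case (II). The $h\in F$ for which $\{\ord h\geq0\}$ belongs to $\cU$ form a valuation ring $V$. It dominates $\cO$ and has residue field $\FF_q$. Take $A$ as in \ref{lu}. It has dimension $n+1$; call the parameters $z_0,\ldots,z_n$. Write $A=\cO[H]_\fm$, with $H\subset\fm\setminus\{0\}$ finite and containing the $z_i$, and put $R=K[H]$. The set $\Omega=\{\ord h\geq1\text{ for all }h\in H\}$ belongs to $\cU$. Outside a proper closed subvariety, its points are the local $\cO$-homomorphisms $\widehat A\to\cO_d$.

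Since $\pi\in G$, we have $\pi=\varepsilon z^N$ with $\varepsilon$ a unit. The surjection $\cO[[Z]]\to\widehat A$ kills $\pi-\varepsilon(Z)Z^N$, where $\varepsilon(Z)$ lifts $\varepsilon$. This element is not in the square of the maximal ideal, so it generates the kernel, by comparison of dimensions.

At a point of $\Omega$ we have $d=\sum N_i\,\ord z_i$. As $p\nmid d$, we may number the parameters so that $p\nmid N_0$. Replacing $Z_0$ by $Z_0(\varepsilon(Z)/\varepsilon(0))^{1/N_0}$ puts $\widehat A$ in the form \ref{action}, and the elements of $G$ remain units times monomials. Finally, near a point of $\Omega$, evaluation is an analytic section of $(z_1,\ldots,z_n)$. Hence $dz_1\wedge\cdots\wedge dz_n\neq0$ on $X$, and $\Omega$ is an adapted chart.
\end{proof}

\section{Integrals with bounded cancellation}

\subsection{}
Fix a chart. Each $h\in\Lambda$ has an expansion $\sum[h_\alpha]z^\alpha$, with $\alpha\in\NN^{n+1}$. For $\gamma\in\ZZ_{>0}^{n+1}$, put
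\[
\nu_\gamma(h):=\min\{\langle\alpha,\gamma\rangle:h_\alpha\neq0\}.
\]
This is the monomial valuation of weight $\gamma$. It is a valuation, and it can be computed from any expansion whose coefficients are zero or units; see \cite[\S2.4]{MN}.

For $z\in\Lambda_d$ with $\gamma=(\ord z_i)_i$, and nonzero $h\in\Lambda[1/\pi]$, set $\delta_h(z)=\ord h(z)-\nu_\gamma(h)$. Then $\delta_h\geq0$ and $\delta_{hh'}=\delta_h+\delta_{h'}$. For a polynomial in $K[z_1,\ldots,z_n]$ this agrees with \ref{cancel}. Indeed $\pi^ez^\alpha$ is a unit times $z^{eN+(0,\alpha)}$, and these exponents are distinct for distinct pairs $(e,\alpha)$, because $N_0\neq0$.

\begin{proposition}\label{terminal}
Let $\Omega$ be a chart adapted to $G$, and let $P\in K[z_1,\ldots,z_n]$ be nonzero. Let $W\subset F^\times$ be a finite set containing $J$, each of whose elements is a quotient of two divisors of $P$ in $R$. Then
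\[
I\bigl(\varphi\,\one_{\Omega\cap\{\delta_P\leq L\}}\bigr)\in\cR
\]
for every admissible $(G\cup W)$-simple $\varphi$ and every $L\in\NN$.
\end{proposition}

\begin{proof}
Let $h\in\Lambda$ be nonzero. By Dickson's lemma the set of exponents in its expansion has finitely many minimal elements. So $\nu_\gamma(h)$ is a minimum of finitely many linear forms in $\gamma$. Any exponent $\alpha$ is a minimal one plus some $\beta\in\NN^{n+1}$, and then $\langle\alpha,\gamma\rangle\geq\nu_\gamma(h)+\sum\beta_i$. For given $\ell$, therefore, a fixed finite set of terms determines
\[
\varpi^{-\nu_\gamma(h)}h(z)\bmod\varpi^\ell.
\]
Since $d=\langle N,\gamma\rangle$, this class is a Presburger function of $\gamma$ and the $\ac_\ell(z_i)$. The same follows for $h\in\Lambda[1/\pi]$.

Apply this to $P$, to the divisors of $P$ occurring in $W$, and to the units occurring in $G$. If $h$ divides $P$, then $\delta_h\leq\delta_P$. Hence, for some $\ell$, the condition $\delta_P\leq L$ is a Presburger condition on $\gamma$ and $\ac_\ell(z)$. Where it holds, $\varphi$, $\ord J$ and the $\ord f_i$ are Presburger functions of the same data.

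The points of $\Lambda_d$ with given $\gamma$ and $\ac_\ell(z)$ form either the empty set or one orbit of $(1+\varpi^\ell\cO_d)^n$, of $\mu$-volume $q^{-n\ell}$. By Hensel's lemma, the second case occurs exactly when $d=\langle N,\gamma\rangle$ and $cz^N/\pi\equiv1\bmod\varpi^\ell$. This is again a Presburger condition. So our integral is a finite $\QQ$-linear combination of sums
\[
\sum_{\gamma\in\Gamma}q^{-a(\gamma)}T^{b(\gamma)}.
\]
Here $\Gamma$ is a Presburger set parametrizing orbits on which $\varphi\neq0$, while $a=\ord J$ and $b=(\ord f_i)_i$ are Presburger functions.

Every Presburger set is a finite disjoint union of sets $v_0+\NN v_1+\cdots+\NN v_m$, with $v_1,\ldots,v_m$ linearly independent \cite{GS,ES}. Apply this to the graph of $(a,b)$ on $\Gamma$, and write $v_i=(\gamma_i,a_i,b_i)$. Each piece contributes a monomial times a product of geometric series with ratios $q^{-a_i}T^{b_i}$.

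By admissibility, the entries of each $b_i$ are nonnegative. Also $a_i>0$ whenever $i\geq1$ and $T^{b_i}$ does not involve $T_0$, since the volume for a fixed $d$ is finite. In particular a factor with $b_i=0$ is a rational number. The vectors $\gamma_1,\ldots,\gamma_m$ are linearly independent, because the piece lies in a graph. In case (I) their $0$-th entries vanish, so $m\leq n$. Thus each contribution lies in $\cR$.
\end{proof}

\section{Rationality}

Theorem \ref{general} is the case $j=0$ of the following statement, since $\delta_\Phi=0$ for a nonzero constant $\Phi$. It is essential that $\Phi$ does not depend on $\varphi$ or on its precision.

\begin{proposition}\label{induction}
Assume {\rm (LU)}. Let $0\leq j\leq n+1$, let $G$ be given, and let $x=(x_1,\ldots,x_j)$ be a tuple of elements of $G$. Then there is a nonzero $\Phi\in K[Y_1,\ldots,Y_j]$ with the following property: $I(\varphi)\in\cR$ for every admissible $G$-simple $\varphi$ such that $\delta_\Phi(x)$ is bounded on $\{\varphi\neq0\}$.
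\end{proposition}

The proof is by descending induction on $j$, for all $G$ at once. If $j=n+1$, take for $\Phi$ an algebraic relation among the $x_i$. Then $\delta_\Phi(x)=\infty$, so $\varphi=0$. From here to \ref{move} we take $j\leq n$ and assume the result for $j+1$.

\subsection{Choice of $\Phi$}
By Proposition \ref{cover}, choose charts $\Omega_1,\ldots,\Omega_m$ adapted to $G$ which cover $\cX$ up to a null set. Let $H$ be the finite set of all functions in their defining inequalities.

For each chart make the following choices. By Remark \ref{divide}, there is a nonzero $P=\sum P_\alpha z^\alpha$ in $K[z_1,\ldots,z_n]$ such that every element of $W=H\cup\{J\}$ is a quotient of two divisors of $P$ in $R$. Choose $\lambda\in\NN^n$ such that the integers $\langle\alpha,\lambda\rangle$, for $P_\alpha\neq0$, are distinct. Let $D\geq1$ be an upper bound for them.

For $u\in1+\varpi\cO_d$ and $a\in\Lambda_d$, write $u*a=(u^{\lambda_1},\ldots,u^{\lambda_n})\cdot a$. Then
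\[
P((1+s)*a)=\sum_{i=0}^DQ_i(a)s^i,\qquad
Q_i:=\sum_\alpha\binom{\langle\alpha,\lambda\rangle}{i}P_\alpha z^\alpha,
\]
and $Q_0=P$. The nonzero coefficients of $P(u*a)$, as a polynomial in $u$, are the individual terms $P_\alpha z(a)^\alpha$. The substitution $u=1+s$ preserves the Gauss valuation, so
\begin{equation}\label{deltaP}
\delta_P=\ord Q_0-\min_i\ord Q_i.
\end{equation}

Let $G'$ consist of $G$, $H$ and the nonzero $Q_i$. The inductive hypothesis for $G'$ and the tuple $(x,P)$ provides a nonzero polynomial
\[
\Psi=\sum_{i=0}^E\Psi_i(Y_1,\ldots,Y_j)\,Y^i.
\]
We define $\Phi$ as the product of all the nonzero $\Psi_i$, over all the charts.

Now let $\varphi$ be admissible and $G$-simple of precision $\ell$, with $\delta_\Phi(x)\leq M$ on $\{\varphi\neq0\}$. Then $\delta_{\Psi_i}(x)\leq M$ there, for each nonzero $\Psi_i$. Fix one chart $\Omega=\Omega_\tau$, and let $\psi$ be the product of $\varphi$ with the characteristic function of $\Omega_\tau\setminus(\Omega_1\cup\cdots\cup\Omega_{\tau-1})$. It suffices to show that $I(\psi)\in\cR$. Put
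\[
M'=M+DE+(DE)^2,\qquad L=D\max(\ell,M'+1).
\]
Proposition \ref{terminal} applies to the part of $\psi$ where $\delta_P\leq L$. We are left with $\psi_1=\psi\,\one_{\{L<\delta_P<\infty\}}$. We regard all these functions as functions on the sets $\Lambda_d$.

\subsection{The discs}\label{discs}
For $a\in\Lambda_d$ with $L<\delta_P(a)<\infty$, let $r=r(a)$ be the least integer such that
\[
\ord Q_i(a)+ir>\ord Q_0(a)\qquad\text{for all }i\geq1.
\]
This is a Presburger function of the $\ord Q_i$. By (\ref{deltaP}),
\begin{equation}\label{rlarge}
r>\delta_P(a)/D>\max(\ell,M'+1).
\end{equation}
Consider the polynomial
\[
C(\sigma):=\frac{P((1+\varpi^r\sigma)*a)}{P(a)}=1+\sum_{i=1}^DC_i\sigma^i,\qquad C_i=\varpi^{ir}\frac{Q_i(a)}{Q_0(a)}.
\]
Every $C_i$ has positive order. By the minimality of $r$, some $C_i$ has order at most $i$. Hence
\begin{equation}\label{varies}
1\leq\min_{i\geq1}\ord C_i\leq D.
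\end{equation}

Put $U_r=1+\varpi^r\cO_d$. We claim that $r$, $\delta_P$, $\psi_1$, $\ord J$ and the $\ord f_i$ are constant on the orbit $U_r*a$.

First, $r$ is the least integer such that the polynomial $u\mapsto P(u*a)$ has no root in $\overline K$ with $\ord(u-1)\geq r$. Replacing $a$ by $u_0*a$, with $u_0\in U_r$, divides the roots by $u_0$. This does not change $r$.

Next, $C$ is a unit of the Tate algebra $K_d\langle\sigma\rangle$. For any $h\in R$, the function $h((1+\varpi^r\sigma)*a)$ belongs to that algebra. If $h$ divides $P$, this function is therefore a unit, and so has constant order on $\cO_d$. It follows that $\ord P$ and the orders of all elements of $W$ are constant on the orbit. So is $\delta_P$, since the action preserves the $\ord z_i$.

Finally, each $g\in G$ is a unit of $\Lambda$ times a monomial, whence
\begin{equation}\label{old}
g(u*a)/g(a)\in1+\varpi^r\cO_d\qquad(u\in U_r).
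\end{equation}
As $r>\ell$, the function $\varphi$ is constant on the orbit. This proves the claim.

\subsection{Points with little cancellation}\label{good}
Suppose that $\psi_1(a)\neq0$. Put $\nu=\nu_{(x(a),P(a))}(\Psi)$, which is constant on $U_r*a$, and set
\[
B(Y):=\varpi^{-\nu}\Psi(x(a),P(a)Y)\in\cO_d[Y],\qquad\theta(\sigma):=B(C(\sigma)).
\]
For some $i$ we have $\nu=\nu_{x(a)}(\Psi_i)+i\,\ord P(a)$. Since $\delta_{\Psi_i}(x(a))\leq M$, the Gauss valuation of $B$ is at most $M$. The same holds for $B(1+Y)=\sum b_iY^i$.

By (\ref{varies}) we can write $C=1+\varpi^e\widetilde C$, where $e\leq D$ and $\widetilde C\in\cO_d[\sigma]$ has nonconstant reduction. The powers of that reduction are linearly independent over $\FF_q$. So the Gauss valuation of $\theta=\sum b_i\varpi^{ei}\widetilde C^i$ equals $\min_i(\ord b_i+ei)$, which is at most $M+DE$.

The degree of $\theta$ is at most $DE$. Apply Lagrange interpolation at the points $1,\varpi,\ldots,\varpi^{DE}$. The denominators have order at most $(DE)^2$, so $\ord\theta\leq M'$ at one of these points.

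Let $\Sigma$ be the set where $\delta_\Psi(x,P)\leq M'$. For $a'=(1+\varpi^r\sigma)*a$, formula (\ref{old}) gives
\[
\varpi^{-\nu}\Psi(x(a'),P(a'))\equiv\theta(\sigma)\bmod\varpi^r.
\]
By (\ref{rlarge}), $a'$ lies in $\Sigma$ if and only if $\theta(\sigma)\not\equiv0\bmod\varpi^{M'+1}$.

Let $\kappa(a)$ be the measure of $\{u\in U_r:u*a\in\Sigma\}$, for the Haar probability measure on $U_r$. By its definition, $\kappa$ is constant on $U_r*a$. We have just shown that it is a positive integer multiple of $q^{-M'-1}$, and that it is determined by the polynomial $\theta$ over $\cO_d/\varpi^{M'+1}$. The coefficients of $\theta$ are sums of products of the $C_i$ and of the terms of $\varpi^{-\nu}\Psi(x,P)$. By Remark \ref{closure}, $\kappa$ is $G'$-simple on $\{\psi_1\neq0\}$.

\subsection{Moving the mass}\label{move}
Define $\psi_2=\psi_1\,\kappa^{-1}\one_\Sigma$, with value $0$ where $\psi_1=0$. For fixed $d$ and $r$, the set of points $a$ with $L<\delta_P(a)<\infty$ and $r(a)=r$ is stable under $U_r$. By \ref{discs}, this group preserves the measure $|J|\mu$ and the functions $\ord f_i$ on that set. The average of $\psi_2$ over $U_r$ is $\psi_1$. Fubini's theorem, followed by summation over $r$ and $d$, gives
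\[
I(\psi_1)=I(\psi_2).
\]
The function $\psi_2$ is admissible. It is $G'$-simple, by (\ref{deltaP}), \ref{cancel} and \ref{good}. Moreover $\delta_\Psi(x,P)\leq M'$ wherever $\psi_2\neq0$. By the choice of $\Psi$, we have $I(\psi_2)\in\cR$. This proves Proposition \ref{induction}, and with it Theorem \ref{general}. \hfill\qed

\subsection{Proof of Theorem \ref{main}}
For (1), use case (I) with $X={\mathbb A}^n$, $\omega=dx_1\wedge\cdots\wedge dx_n$ and $f_1=f$. The character $\chi$ is trivial on some $1+\pi^\ell\cO$. So the product of $\chi(f\pi^{-\ord f})$ with the characteristic function of $\cO^n$ is a complex linear combination of admissible simple functions. Apply Theorem \ref{general}, and put $T_0=1$ and $T_1=q^{-s}$. The assertions on poles follow from the definition of $\cR$.

For (2), use case (II) with $k=0$ and $\varphi=1$. This function is admissible, because $X(K_d)$ is compact and $\omega$ is regular. \hfill\qed

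\section{Examples}

In this section $K=\FF_q((t))$.

\subsection{Congruences}
Let $N_m$ be the number of common zeros modulo $t^m$ of nonzero polynomials $f_1,\ldots,f_k\in\cO[x_1,\ldots,x_n]$. Then $q^{-mn}N_m$ is the volume of the subset of $\cO^n$ where $\min_i\ord f_i\geq m$. Partition $\cO^n$ according to the first index at which the minimum is attained; the pieces are simple. Under the hypothesis of Theorem \ref{main}(1), Theorem \ref{general} shows that $\sum N_mT^m$ is rational.

\subsection{Subalgebras}
Let ${\mathcal L}$ be an $\cO$-algebra, for instance a Lie algebra, which is free of rank $e$ as a module. Let $\zeta_{\mathcal L}(s)$ count its $\cO$-subalgebras of finite index. Represent a lattice by the matrices $M$ whose rows form a basis of it, as in \cite{GSS} and \cite[\S5]{dSL}. This gives
\[
\zeta_{\mathcal L}(s)=\prod_{i=1}^e(1-q^{-i})^{-1}\int_A|\det M|^{s-e}\,|dM|,
\]
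where $A\subset{\rm M}_e(\cO)$ is defined by finitely many inequalities $\ord\det M\leq\ord g(M)$ with $g$ a polynomial. This set is simple. So the rationality of $\zeta_{\mathcal L}(s)$ in $q^{-s}$, a conjecture recorded in \cite[\S5]{dSL}, follows from the hypothesis of Theorem \ref{main}(1) with $n=e^2$.

\subsection{Powers of the uniformizer}
One cannot allow the element $t^m$ itself to appear in the conditions. Following Pheidas \cite{Ph}, consider
\[
A_m=\{y\in K:\ord(y^p-y-t^{-m})\geq-1\},\qquad m\geq1.
\]
Write $m=p^im'$ with $p\nmid m'$. Then $t^{-m}-t^{-m'}$ has the form $w^p-w$, and any negative order of an element of that form is divisible by $p$. So $A_m$ is a coset of $\cO$ if $m'=1$, and is empty otherwise. The generating series of the volumes is $\sum_iT^{p^i}$, which is not rational.

Our method also leaves open the case of conditions with quantifiers, which Denef \cite{De} treated in characteristic zero.

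\begin{problem}
Let $\widetilde N_m$ be the number of classes modulo $t^m$ which contain a common zero in $\cO^n$ of $f_1,\ldots,f_k$. Does local uniformization imply that Serre's series $\sum\widetilde N_mT^m$ is rational?
\end{problem}

\end{document}
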